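\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}[1]{\trivlist\item[\hskip\labelsep{\bf #1}]}{\hfill$\square$\endtrivlist}

\def\Rzero{R_{=0}}
\def\Rnz{R_{\neq0}}
\def\Rvr{R_{\rm Vr}}
\def\Rrn{R_{\rm Rn}}
\def\Ru{R_{\rm U}}
\def\Izero{\mathcal{I}_{=0}}
\def\Mnz{\mathcal{M}_{\neq0}}
\def\Vvr{\mathcal{V}_{\rm Vr}}
\def\Irn{\mathcal{I}_{\rm Rn}}
\def\Mu{\mathcal{M}_{\rm U}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cJ{\mathcal{J}}

\begin{document}

\title{Projection method in valued fields:\\ a short proof of the effective Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
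\maketitle

\begin{abstract}
The Positivstellensatz of Coste, Lombardi and Roy for algebraically closed valued fields is deduced here from Hilbert's Nullstellensatz and an elementary projection argument. The proof uses no model theory of valued fields, no transformation of formal proofs and no theorem on extending valuations. It also yields a singly exponential degree bound, so that the certificate can be computed by linear algebra in the ground field.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this note is to give a simple proof of the main theorem of Coste, Lombardi and Roy \cite{CLR}. It rests on one geometric fact: a constructible set which avoids the open unit polydisc is contained in a hypersurface which avoids it too. A variety of codimension at least two satisfies a homogeneous equation, and this equation shows how to project it so that it still avoids the polydisc. After a few projections one reaches a hypersurface, where only a question about polynomials in one variable is left.

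For a valued field $(K,A)$, write $I_A$ for the maximal ideal of the valuation ring $A$ and $U_A$ for its group of units. The rank and the characteristics are arbitrary.

\medskip\noindent
{\bf Theorem (Positivstellensatz of Coste, Lombardi and Roy)}
{\it Let $(K',A')$ be an algebraically closed valued field with $A'\neq K'$, let $K$ be any subfield, and put $A=A'\cap K$. To finite families $\Rzero,\Rnz,\Rvr,\Rrn,\Ru$ in $K[x]=K[x_1,\ldots,x_\ell]$ attach
\begin{itemize}
\item the ideal $\Izero$ of $K[x]$ generated by $\Rzero$,
\item the multiplicative monoids $\Mnz$ generated by $\Rnz$ and $\Mu$ generated by $\Ru\cup U_A$,
\item the ring $\Vvr=A[\Rvr\cup\Rrn\cup\Ru]$ and its ideal $\Irn$ generated by $\Rrn\cup I_A$.
\end{itemize}
Let $\cS$ be the set of points of $K'^\ell$ where the members of $\Rzero$ vanish, those of $\Rnz$ do not, and those of $\Rvr$, $\Rrn$, $\Ru$ take values in $A'$, $I_{A'}$, $U_{A'}$ respectively. Then $\cS=\emptyset$ if and only if
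$$m(u+j)+i=0$$
for some $m\in\Mnz$, $u\in\Mu$, $j\in\Irn$ and $i\in\Izero$.}

\medskip
The hypothesis $A'\neq K'$ is left implicit in \cite{CLR}. The statement is false without it, and Remark~\ref{trivial} says what holds in the excluded case. The valuation of $K$ itself may be trivial.

One implication is immediate: at a point of $\cS$, the polynomial $m$ is nonzero, $u+j$ is a unit and $i$ is zero. The other is proved in Sections~\ref{sec-sep} and~\ref{sec-proof}. Apart from the definition of a valuation ring, we only use basic algebraic geometry in which valuations play no role.

An essential part of the result of \cite{CLR} is that the identity can be constructed. This is recovered in Section~\ref{sec-algo}, together with a degree bound, which \cite{CLR} does not provide. We reason in ordinary mathematics, but the algorithm is explicit and computes only inside $(K,A)$.

Reduction to hypersurfaces by projection is a known device in tropical geometry, and the closest argument is that of Payne \cite{Pay}. Section~\ref{sec-related} compares the proofs and says what is borrowed.

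\section{Separating a constructible set from the polydisc}\label{sec-sep}

Let $B_n\subset K'^n$ be the {\em open unit polydisc}, the set of points with all coordinates in $I_{A'}$.

Take for example $Z=\{(1,0),(0,1)\}$. It avoids $B_2$, but both its coordinate projections meet $B_1$. Now $Z$ satisfies the homogeneous equation $Y_1Y_2=0$, and the value of $Y_1Y_2$ at $(-1,1)$ is a unit. Projecting in this direction, by $(z_1,z_2)\mapsto z_1+z_2$, gives the set $\{1\}$, which avoids $B_1$. Its equation pulls back to $1-Y_1-Y_2$, which vanishes on $Z$ and is a unit on $B_2$. The general case is treated in the same way.

\subsection{Two elementary lemmas}

Let $k\subset k'$ be the residue fields of $A$ and $A'$. A bar denotes reduction. The field $k'$ is algebraically closed, hence infinite. Since $A'\neq K'$, the ideal $I_{A'}$ is infinite, so $B_n$ is Zariski dense in $K'^n$.

Among finitely many elements of a valued field, not all zero, there is a nonzero one such that dividing by it brings them all into the valuation ring. We call it a {\em pivot}. We write $Y$ for $(Y_1,\ldots,Y_n)$. A {\em shear} is a change of variables $Y_i\mapsto Y_i+a_iY_n$ $(i<n)$ with $a_i\in A'$. It preserves $A'[Y]$, the polydisc $B_n$ and the origin.

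\begin{lemma}\label{shear}
Let $n\geq1$ and let $h\in K'[Y]$ be nonzero. After multiplication by a nonzero constant and a shear, $h$ is in $A'[Y]$ and $h(0,\ldots,0,T)$ has a unit coefficient.
\end{lemma}
\begin{proof}{Proof:}
Divide $h$ by a pivot of its coefficients. Let $H$ be a nonzero homogeneous component of $\bar h$, of degree $e$. As $k'$ is infinite, there are $a_i\in A'$ with $H(\bar a_1,\ldots,\bar a_{n-1},1)\neq0$. This element is the residue of the coefficient of $T^e$ in $h(a_1T,\ldots,a_{n-1}T,T)$.
\end{proof}

\begin{lemma}\label{root}
If $g\in A'[T]$ has a unit coefficient and $g(0)\in I_{A'}$, then $g$ has a root in $I_{A'}$.
\end{lemma}
\begin{proof}{Proof:}
Otherwise every root $\tau$ of $g$ has an inverse in $A'$, and all the coefficients of $g=g(0)\prod_\tau(1-T/\tau)$ are in $I_{A'}$.
\end{proof}

\subsection{The separation theorem}

A subset of $K'^n$ is {\em constructible} if it is a finite Boolean combination of Zariski closed sets. We use the following textbook facts (see \cite[Chapter I]{Mum}), valid over any algebraically closed field.
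\begin{itemize}
\item The image of a constructible set under a polynomial map is constructible (Chevalley), and its dimension is not larger.
\item A constructible set contains a dense open subset of its closure.
\item A proper closed subset of an irreducible variety has smaller dimension. An irreducible closed subset of $K'^n$ of dimension $n-1$ is the zero set of an irreducible polynomial.
\end{itemize}

\begin{theorem}[separation]\label{sep}
Let $Z\subset K'^n$ be constructible and disjoint from $B_n$. There is $f\in A'[Y]$ which vanishes on $Z$ and satisfies $f(0)=1$.
\end{theorem}
\begin{proof}{Proof:}
We use induction on $n$. If $Z$ is empty, take $f=1$; this covers the case $n=0$. The trace of $Z$ on each irreducible component of its closure is constructible and dense in that component, and polynomials found for these traces can be multiplied together. So we may assume that the closure $V$ of $Z$ is irreducible. Then $V\setminus Z$ lies in a proper closed subset of $V$. Since $B_n$ is dense and avoids $Z$, we have $V\neq K'^n$. Let $\pi:K'^n\to K'^{n-1}$ be the map which forgets the last coordinate.

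\smallskip
a) {\em Suppose $\dim V\leq n-2$.} The cone $\{\lambda z:\lambda\in K',\ z\in V\}$ has dimension at most $n-1$. So a nonzero polynomial vanishes on it, and so do the homogeneous components of this polynomial. Thus a nonzero homogeneous polynomial $h$ vanishes on $Z$. By Lemma~\ref{shear} we may assume that $h\in A'[Y]$ and that $h(0,\ldots,0,1)$ is a unit.

Then $\pi(Z)$ avoids $B_{n-1}$. Indeed, suppose $z\in Z$ and $\pi(z)\in B_{n-1}$. As $z\notin B_n$, we have $z_n\notin I_{A'}$, so $z/z_n$ is congruent to $(0,\ldots,0,1)$ modulo $I_{A'}$. Hence $h(z/z_n)$ is a unit, whereas it is zero by homogeneity.

The induction hypothesis, applied to $\pi(Z)$, gives a polynomial $f(Y_1,\ldots,Y_{n-1})$, which also works for $Z$.

\smallskip
b) {\em Suppose $\dim V=n-1$.} Let $h$ be an irreducible equation of $V$, prepared as in Lemma~\ref{shear}. It is enough to show that $h(0)$ is a unit, for then $f=h/h(0)$ works.

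The set $\pi(V\setminus Z)$ is empty or has dimension at most $n-2$. So some $b\in B_{n-1}$ lies outside it, and every point of $V$ above $b$ belongs to $Z$. The polynomial $h(b,T)$ is congruent to $h(0,\ldots,0,T)$ modulo $I_{A'}$. If $h(0)$ were in $I_{A'}$, Lemma~\ref{root} would give a root $\tau\in I_{A'}$ of $h(b,T)$, and $(b,\tau)$ would be a point of $Z\cap B_n$.
\end{proof}

\section{The Positivstellensatz}

\subsection{From separation to algebraic identities}\label{sec-proof}

We use Hilbert's Nullstellensatz in its usual form over an arbitrary field: if a polynomial vanishes at all the zeros of an ideal in some algebraically closed extension, then one of its powers belongs to the ideal.

\begin{notation}{\rm
The data are those of the theorem in the introduction. Let $t$ be the product of the members of $\Rnz$. List the members of $\Rvr$, $\Rrn$ and $\Ru$ one after the other as $y=(y_1,\ldots,y_n)$. Let $P$ be the set of indices coming from $\Rrn$, and $W$ the product of the variables $Y_i$ whose index comes from $\Ru$. Put
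$$X=\{\xi\in K'^\ell:\ t(\xi)\neq0,\ p(\xi)=0\hbox{ for all }p\in\Rzero\},\qquad Z=y(X)\subset K'^n.$$
The set $Z$ is constructible. In $A[Y]$, let $\cN$ be the ideal of polynomials vanishing on $Z$, and $\cJ$ the ideal generated by $I_A$ and the $Y_i$ with $i\in P$.}
\end{notation}

The following lemma brings equations of $Z$ down from $A'$ to $A$.

\begin{lemma}\label{descent}
If $f\in A'[Y]$ vanishes on $Z$, then some power $f^s$ is an $A'$-linear combination of elements of $\cN$ of degree at most $s\deg f$.
\end{lemma}
\begin{proof}{Proof:}
The polynomial $tf(y)$ vanishes at all common zeros of $\Rzero$, so $t^sf(y)^s\in\Izero K'[x]$ for some $s$. Let $c_1,\ldots,c_q\in A'$ be a shortest generating family of the $A$-module spanned by the coefficients of $f^s$. It is linearly independent over $K$: a nontrivial relation, divided by a pivot of its coefficients, would make one generator redundant. Write $f^s=\sum c_\nu f_\nu$ with $f_\nu\in A[Y]$ of degree at most $s\deg f$. Then
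$$\sum_\nu c_\nu\,t^sf_\nu(y)\in\Izero K'[x]=K'\otimes_K\Izero .$$
By linear independence each $t^sf_\nu(y)$ is in $\Izero$. Hence $f_\nu\in\cN$.
\end{proof}

\begin{theorem}[Positivstellensatz]\label{pos}
The set $\cS$ is empty if and only if there are integers $r,s\geq0$ and polynomials $G\in A[Y]$, $g_p\in K[x]$ such that
\begin{equation}\label{cert}
t^s\,G(y)=\sum_{p\in\Rzero}g_p\,p\qquad\hbox{and}\qquad G\equiv W^r \pmod{\cJ}.
\end{equation}
\end{theorem}

This contains the theorem of the introduction: take $m=t^s$, $u=W(y)^r$, $j=G(y)-u$ and $i=-\sum g_p\,p$.

\begin{proof}{Proof:}
We have seen that such an identity forces $\cS$ to be empty. Assume conversely that $\cS$ is empty. We claim that $W$ vanishes at every common zero in $k'^n$ of the ideal $\overline{\cN}\subset k[Y]$ and of the $Y_i$, $i\in P$.

Suppose that $\bar a$, with $a\in A'^n$, is such a zero and that $W(\bar a)\neq0$. A point $\xi\in X$ with $y(\xi)\in a+B_n$ would belong to $\cS$. So $Z$ avoids $a+B_n$. After translation by $a$, Theorem~\ref{sep} gives $f\in A'[Y]$ vanishing on $Z$ with $f(a)=1$. But the elements of $\cN$ take values in $I_{A'}$ at $a$, and by Lemma~\ref{descent} so does a power of $f$. This contradiction proves the claim.

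By the Nullstellensatz over $k$, some power $W^e$ belongs to $\overline{\cN}+(Y_i:i\in P)$. Lifting to $A[Y]$, we find $F\in\cN$ with $F\equiv W^e$ modulo $\cJ$. Since $tF(y)$ vanishes at all common zeros of $\Rzero$, we have $t^sF(y)^s\in\Izero$ for some $s$. Take $G=F^s$ and $r=es$.
\end{proof}

\begin{remark}\label{trivial}{\rm
Suppose that $A'=K'$, so that $I_{A'}=0$. Take $\Rnz=\Rrn=\{x_1\}$ and the other families empty. Then $\cS$ is empty, but an identity would read $x_1^s(u+x_1a(x_1))=0$ with $u\in K^\times$, which is impossible. So the hypothesis $A'\neq K'$ is needed. When $A'=K'$, one should first move the members of $\Rrn$ to $\Rzero$, which does not change $\cS$. Then $\cS$ is empty if and only if a power of $tW(y)$ is in $\Izero$, by Hilbert's Nullstellensatz, and this is an identity of the required form.}
\end{remark}

\subsection{Degree bound and decision algorithm}\label{sec-algo}

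To construct the identity, we follow the degrees through the preceding proof. Two standard estimates are needed, and they are used only here. Neither involves a valuation. The degree of a closed set means the sum of the degrees of its irreducible components.
\begin{itemize}
\item {\em B\'ezout inequality} (\cite[Lemma 2 and Theorem 1]{Hei}, \cite[Proposition 2.3]{HS}). The closure of the image of a closed set $V$ under an affine linear map has degree at most $\deg V$. A subset of $V$ defined by equations of degree at most $\delta$, where $\delta\geq1$, has degree at most $\delta^{\dim V}\deg V$.
\item {\em Effective Nullstellensatz} (a weak form of \cite[Theorem 1.5 and Corollary 1.7]{Kol}). Let $p_1,\ldots,p_q$ be polynomials in $\nu$ variables over a field, of degree at most $\delta$, where $\delta\geq3$. If $g$ vanishes at their common zeros in an algebraically closed extension, then $g^s=\sum g_ip_i$ with $s\leq\delta^{\nu+1}$ and $\deg g_i\leq(1+\deg g)\delta^{\nu+1}$. (Koll\'ar excludes generators of degree $2$. Such a generator $p$ can be replaced by $Tp$ and $(1-T)p$, where $T$ is one of the variables.)
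\end{itemize}

\begin{proposition}\label{bound}
Let $d\geq3$ bound the degrees of $t$, of the $y_i$ and of the members of $\Rzero$. If $\cS$ is empty, then {\rm(\ref{cert})} has a solution in which $r$, $s$, $\deg G$ and all $\deg g_p$ are at most
$$D=d^{\,5(\ell+1)(n+1)}.$$
\end{proposition}
\begin{proof}{Proof:}
The polynomial constructed in Theorem~\ref{sep} has degree at most that of the closure of $Z$. Indeed, degrees add over the components, they do not increase under the shear and projection of case a), and $\deg h=\deg V$ in case b).

The graph of $y:K'^\ell\to K'^n$ is irreducible of dimension $\ell$. Its degree is at most $d^\ell$, because its linear sections correspond to subsets of $K'^\ell$ defined by equations of degree at most $d$. Imposing the equations $\Rzero$ gives a set of degree at most $d^{2\ell}$. Discarding the components on which $t$ vanishes identically, and projecting, we see that the closure of $Z=y(X)$ has degree at most $d^{2\ell}$.

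So, in the proof of Theorem~\ref{pos}, we have $\deg f\leq d^{2\ell}$, and the exponent in Lemma~\ref{descent} can be taken at most $d^{\ell+1}$. The claim in that proof therefore remains true if $\cN$ is replaced by the set of its elements of degree at most $d_1=d^{3\ell+1}$. Their reductions form a finite-dimensional $k$-vector space. Apply the effective Nullstellensatz to a basis of this space together with the $Y_i$, $i\in P$, and lift the cofactors to $A[Y]$ without raising their degrees. This gives $e\leq d_1^{n+1}$ and
$$\deg F\leq(n+1)d_1^{n+1}+d_1\leq d_2,\qquad\hbox{where }d_2=d^{(3\ell+2)(n+1)}.$$
Finally $1+\deg(tF(y))\leq1+d+dd_2\leq d^2d_2$. So in the last step we can take $s\leq d^{\ell+1}$ and $\deg g_p\leq d^{\ell+3}d_2\leq D$. Both $r=es$ and $\deg F^s$ are at most $d^{\ell+1}d_2\leq D$.
\end{proof}

As in \cite{CLR,KLP}, to compute in $(K,A)$ means to perform field operations and to test equality and membership in $A$. One can then find pivots. One can also compute in $k$, since an element $a\in A$ is in $I_A$ exactly when $a=0$ or $1/a\notin A$.

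\begin{theorem}[effective Positivstellensatz]\label{algo}
There is an algorithm, using only linear algebra in $(K,A)$, which decides whether $\cS$ is empty and, if so, returns an identity $m(u+j)+i=0$ in the explicit form {\rm(\ref{cert})}.
\end{theorem}
\begin{proof}{Proof:}
Do the following for each pair $r,s\leq D$. Let $E$ be the $K$-vector space of those $G\in K[Y]$ of degree at most $D$ for which $t^sG(y)=\sum g_p\,p$ with all $\deg g_p\leq D$. Compute a basis of $E$ by Gaussian elimination.

Treat the basis vectors in turn. Divide the current vector by a pivot of its coefficients, then subtract multiples of it from all the other vectors so as to remove the monomial carrying this pivot. The vectors already treated stay in $A[Y]$. We end with a basis $G_1,\ldots,G_q$ lying in $A[Y]$, in which each vector has coefficient $1$ at a monomial absent from the others. The coordinates of any $G\in E$ in this basis are thus among the coefficients of $G$. Hence $E\cap A[Y]=\sum AG_\nu$.

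It remains to look for $a_\nu\in A$ with $\sum a_\nu G_\nu\equiv W^r$ modulo $\cJ$. Since $A[Y]/\cJ$ is a polynomial ring over $k$, this is a finite linear system over $k$ in the unknowns $\bar a_\nu$. A solution gives $G$, and a linear system over $K$ then gives the $g_p$. If no pair $(r,s)$ gives a solution, then $\cS$ is nonempty by Proposition~\ref{bound}.
\end{proof}

\subsection{Related results}\label{sec-related}

The proof in \cite[Theorem 4.9]{CLR} has three parts:
\begin{itemize}
\item the completeness and decidability of the theory of algebraically closed valued extensions of $(K,A)$, quoted from \cite{Wei,KLP};
\item a cut elimination theorem, which turns a first order proof of emptiness into a dynamical proof;
\item a calculus which carries algebraic identities back along each axiom used in that proof.
\end{itemize}
None of them is needed above. The last two also give formal results, developed further in \cite{LM}, which this note does not address.

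If effectivity is not required, there is a quicker classical route, of the kind followed for the related theorems on integral valued functions \cite{PR,HY}. When no identity exists, a prime ideal and Chevalley's extension theorem give a solution in some valued extension of $K$. Robinson's theorem on algebraically closed valued fields \cite{Rob} then gives one in $K'$. The difficulty is thereby moved into Robinson's theorem, whose usual proof needs the conjugacy of the extensions of a valuation, the description of the valuations on a simple transcendental extension, and compactness.

Here the dependence is reversed. The existence of an identity does not involve $K'$. So a system over a nontrivially valued algebraically closed field $K$ which is solvable in $K'$ is solvable in $K$. Moreover ``$p$ divides $q$'' is expressed with a new variable by $q=zp$, $z\in A'$, and its negation by $q\neq0$, $p=zq$, $z\in I_{A'}$. Model completeness thus follows from Theorem~\ref{pos} by Robinson's test.

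We do not claim the statement of Theorem~\ref{sep} as new. Read contrapositively, it is a form of the known principle that a zero of the reduced equations of a variety lifts to the variety; see \cite[II.8]{Mum} for projective varieties. For real valuations this principle underlies the fundamental theorem of tropical geometry. In that setting it has been proved by affinoid algebras \cite{Dra}, by dimension theory over valuation rings \cite{OP}, and by projection to a hypersurface \cite{Pay}; the last two papers include the Zariski density of the lifts. The use of projections goes back to Bieri and Groves \cite{BG}; see also \cite{HT} and, for linear projections, the appendix of \cite{BS}. Case b) of our proof is essentially Kapranov's argument for hypersurfaces \cite{EKL,Pay}, and Lemma~\ref{shear} is the usual step of Noether normalization, performed in the residue field.

The simplification lies in case a). Payne chooses his projection using the polyhedral structure and the dimension of the set of weights with nonempty initial degeneration, and a further induction to control the reduced variety. We only have to keep a set away from the polydisc, and any one homogeneous equation shows how to do so, in any rank. We have not found this step, the resulting proof of the Positivstellensatz, or the bound of Proposition~\ref{bound} in the literature.

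\end{document}
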